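\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{contents}[theorem]{Contents}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSL}{\mathrm{PSL}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Heisenberg groups of units in integral group rings}
\vspace{1cm}

\begin{footnotesize}
\noindent{\bf Abstract:} Let $p$ be an odd prime and $G$ a finite group. We prove that if the group $V(\Z G)$ of units of augmentation one contains an extraspecial group of order $p^3$ and exponent $p$, then so does $G$. This gives a family of non-abelian groups for which the Subgroup Isomorphism Problem has a positive answer. The same holds for the dihedral group of order $8$, provided that $G$ has no composition factor $\PSU_3(2^n)$.

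The main tool applies to any extraspecial $p$-subgroup $U$ of $V(\Z G)$. It embeds $U$ into suitable $p$-group quotients of centralizers in $G$, by means of Tate cohomology and of theorems of Quillen and Weiss.
\end{footnotesize}

\section{Introduction}
The finite subgroups of the group $V(\Z G)$ of units of augmentation one in the integral group ring of a finite group $G$ have been studied since Higman's thesis (see the survey \cite{MdR}). Such a subgroup need not be isomorphic to a subgroup of $G$, by Hertweck's counterexample to the isomorphism problem \cite{H1}.

The \emph{Subgroup Isomorphism Problem}, posed by Kimmerle, asks which finite groups $U$ satisfy the following, for \emph{every} finite group $G$:
$$U\hbox{ embeds in }V(\Z G)\quad\Longrightarrow\quad U\hbox{ embeds in }G\;.$$
A positive answer is known for cyclic $p$-groups (Cohn and Livingstone \cite{CL}), for $C_p\times C_p$ (Kimmerle \cite{Ki} and Hertweck \cite{H3}), and for $C_4\times C_2$ (Margolis \cite{Ma}). These are all the positive cases recorded in \cite{MdR}, and they are all abelian. The results on non-abelian $U$ that we know of put restrictions on $G$. For instance, $G$ is nilpotent in \cite{We2}, it has dihedral Sylow $2$-subgroups in \cite{Ma}, and it is solvable in the recent work \cite{PRV} on Frobenius groups of units.

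We show that the answer is positive for the Heisenberg group over $\F_p$, for every odd prime $p$. Equivalently, if the elements of order $p$ of a Sylow $p$-subgroup of $G$ commute with each other, then the same is true in every finite $p$-subgroup of $V(\Z G)$. The proof uses the classification of finite simple groups, mainly through the work of Flores and Foote \cite{FF} on strongly closed subgroups.

For $p=2$ the corresponding group is the dihedral group $D_8$ of order $8$. Here our result is incomplete: we have to exclude the composition factors $\PSU_3(2^n)$, and we do not know whether this is necessary.

\begin{notation}
Groups are finite, apart from unit groups and modules. The letter $p$ denotes a prime, $\Z_p$ the ring of $p$-adic integers, and $k=\F_p$. We write $X_p$ for the extraspecial group of order $p^3$ and exponent $p$ when $p$ is odd, and we set $X_2=D_8$. In both cases $X_p$ is non-abelian and generated by elements of order $p$.

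If $S$ is a $p$-group, then $\Omega_i(S)$ is the subgroup generated by the elements of order dividing $p^i$. The $p$-part of a group element $h$ is $h_p$. A subgroup $A$ of a Sylow $p$-subgroup $S$ of $G$ is \emph{strongly closed} if every element of $S$ which is $G$-conjugate to an element of $A$ lies in $A$.

Lattices are over $\Z_p$. The character of a lattice $M$ is $\chi_M$. The fixed points and the coinvariants of a group $K$ on a module $M$ are $M^K$ and $M_K$, and $\hH^n$ denotes Tate cohomology.
\end{notation}

\begin{contents}\
\begin{itemize}
\item Section~\ref{statement} recalls partial augmentations and states the main result, Theorem~\ref{main}.
\item Section~\ref{tate} sets up a decomposition of Tate cohomology indexed by elements of order $p$.
\item Section~\ref{embedding} proves the main tool, Theorem~\ref{local}. It holds for all extraspecial groups and does not depend on the classification.
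\item Section~\ref{proof} contains the group theory, and completes the proof of Theorem~\ref{main}.
\item Section~\ref{example} explains why the method stops at $\PSU_3(2^n)$.
\end{itemize}
\end{contents}

\section{Statement of the main theorem}\label{statement}
\begin{notation}\label{partial}
For $u=\sum_{x\in G}u_xx\in\Z G$ and $g\in G$, the \emph{partial augmentation} $\varepsilon_g(u)$ is the sum of the $u_x$ over the conjugacy class of $g$.
\end{notation}
Let $u\in V(\Z G)$ have finite order $n>1$. Then $\varepsilon_1(u)=0$, by the Berman--Higman theorem, and $\varepsilon_g(u)=0$ unless the order of $g$ divides $n$, by a theorem of Hertweck \cite{H2} (see \cite[Section~2]{MdR} for both). In particular:
\begin{equation}\label{orderp}
\hbox{if $u$ has order $p$ and $\varepsilon_g(u)\neq0$, then $g$ has order $p$.}
\end{equation}
If $U$ is a finite subgroup of $V(\Z G)$, the \emph{double action module} is the $U\times G$-lattice $M=\Z_pG$, with action $(u,g)m=umg^{-1}$. It is free over $G$, and computing traces in the basis $G$ gives
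\begin{equation}\label{character}
\chi_M(u,g)=|C_G(g)|\,\varepsilon_g(u)\;.
\end{equation}

\begin{lemma}\label{quotient}
Let $N\trianglelefteq G$, and let $u\in V(\Z G)$ have finite order, with image $\bar u$ in $\Z[G/N]$. If all the elements $g$ with $\varepsilon_g(u)\neq0$ lie in $N$, then $\bar u=1$. If none of them lies in $N$, then $\bar u\neq1$.
\end{lemma}
\begin{proof}
The coefficient of the identity in $\bar u$ is $1$ in the first case and $0$ in the second. Apply the Berman--Higman theorem to $\bar u$.
\end{proof}

\begin{lemma}\label{omega}
A $p$-group $S$ has no subgroup isomorphic to $X_p$ if and only if $\Omega_1(S)$ is abelian.
\end{lemma}
\begin{proof}
If $\Omega_1(S)$ is abelian, there is clearly no such subgroup. Suppose that $\Omega_1(S)$ is not abelian. If $p=2$, two non-commuting involutions generate a dihedral group containing $D_8$.

If $p$ is odd, let $A$ be maximal among the normal elementary abelian subgroups of $S$, and let $x\in S\setminus A$ have order $p$. By Alperin's theorem \cite[III.12.1]{Hu}, the element $x$ does not centralize $A$. Its action on $A$ is unipotent, so some $a\in A$ satisfies $[a,x]\neq1=[a,x,x]$. Then $\langle a,x\rangle\cong X_p$.
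\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item Let $p$ be an odd prime. If $V(\Z G)$ has a subgroup isomorphic to $X_p$, then so does $G$.
\item Suppose that $G$ has no composition factor $\PSU_3(2^n)$ with $n\geq2$. If $V(\Z G)$ has a subgroup isomorphic to $D_8$, then so does $G$.
\end{enumerate}
\end{theorem}
Here is the plan of the proof. Let $U\cong X_p$ be a group of units with centre $\langle c\rangle$, and let $N$ be generated by the elements of order $p$ of $G$. If $\varepsilon_g(c)\neq0$, we show that $U$ embeds in every $p$-group quotient of $C_N(g)$ in which $g$ survives. If $G$ does not contain $X_p$, then the structure of $N$ provides a quotient for which this is impossible, except when $g$ lies in a normal $p$-subgroup. That last case is treated directly.

\section{Tate cohomology}\label{tate}
We shall use the following theorem.
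\begin{theorem}[Weiss \cite{We}]\label{weiss}
Let $D$ be a $p$-group, $K\trianglelefteq D$, and $Y$ a $D$-lattice. If $Y$ is free over $K$ and $Y^K$ is a permutation lattice for $D/K$, then $Y$ is a permutation lattice for $D$.
\end{theorem}
Recall also that if $D$ is any finite group, and if a $D$-lattice $M$ is projective over a normal subgroup $K$, then
\begin{equation}\label{inflation}
\hH^n(D,M)\cong\hH^n(D/K,M^K)\qquad(n\geq0)\;.
\end{equation}
For $n>0$ this is the inflation map. For $n=0$ it holds because $M^K$ is the image of the norm of $K$, and it is then compatible with transfers between groups containing $K$.

\begin{notation}
Fix a group $C=\langle c\rangle$ of order $p$, and a generator $y$ of $H^2(C,\Z_p)$. For a finite group $H$, let
$$\Lambda_H=\bigoplus_{m\geq0}H^{2m}(H,\Z_p)\;,$$
viewed as an ungraded commutative ring. Let $g\in H$ with $g^p=1$. The pullback of $f\in H^{2m}(H,\Z_p)$ along the homomorphism $c\mapsto g$ equals $f(g)y^m$ modulo $p$, for a unique $f(g)\in k$. This defines a ring homomorphism $f\mapsto f(g)$ from $\Lambda_H$ onto $k$. Its kernel is a maximal ideal $\m_g^H$.
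\end{notation}
By Quillen's stratification theorem (\cite{Qu}, \cite[Section~5.6]{Be}), the set of ring homomorphisms $\Lambda_H\to\bar k$ is the colimit of the sets $E\otimes\bar k$, where $E$ runs through the elementary abelian $p$-subgroups of $H$, with respect to inclusions and conjugations. The theorem is usually stated for coefficients in $k$. This makes no difference, since every class of even degree has a $p$-power which is the reduction of an integral class. Evaluation at $g$ is the point $g\otimes1$. Hence:
\begin{itemize}
\item[(Q1)] $\m_g^H=\m_{g'}^H$ if and only if $g$ and $g'$ are conjugate in $H$.
\item[(Q2)] If $H'\leq H$, the maximal ideals of $\Lambda_{H'}$ lying over $\m_g^H$ are the $\m_{g'}^{H'}$, where $g'\in H'$ is conjugate to $g$ in $H$.
\end{itemize}

Let $M$ be a $C\times H$-lattice which is projective over $H$. The class $y$ is represented by an exact sequence $0\to\Z_p\to\Z_pC\to\Z_pC\to\Z_p\to0$, and $\Z_pC\otimes M$ is projective over $C\times H$. So multiplication by $y$ is bijective on $\hH^*(D,M)$, for every $D\leq C\times H$.

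We make $\hH^n(D,M)$ a $\Lambda_H$-module by letting $f\in H^{2m}(H,\Z_p)$ act as $fy^{-m}$. Restrictions and transfers are $\Lambda_H$-linear. If $D\leq C\times H'$ with $H'\leq H$, the action factors through the restriction $\Lambda_H\to\Lambda_{H'}$. Being finite, $\hH^n(D,M)$ is the direct sum of its primary components at the maximal ideals of $\Lambda_H$. We write $\hH^n(D,M)_g$ for the component at $\m_g^H$.

The next two lemmas adapt arguments from the theory of support varieties, due to Carlson \cite{Ca} and Benson \cite{Be2}.

\begin{lemma}\label{summand}
Let $M$ be a $C\times H$-lattice, projective over $H$, and let $g$ be a central element of order $p$ of $H$. Then $M$ has a direct summand $M_1$ such that:
\begin{enumerate}
\item $\hH^n(D,M_1)=\hH^n(D,M)_g$ for all $D\leq C\times H$ and all $n$;
\item for $h\in H$, the value $\chi_{M_1}(c,h)$ equals $\chi_M(c,h)$ if $h_p=g$, and is $0$ otherwise.
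\end{enumerate}
\end{lemma}
\begin{proof}
Write $M$ as a direct sum of indecomposable lattices, and let $M'$ be a non-projective one among them. Its stable endomorphism ring $\hH^0(C\times H,\End_{\Z_p}M')$ is finite and local. The image of $\Lambda_H$ in this ring is a finite commutative ring with no non-trivial idempotent. So exactly one maximal ideal $\m(M')$ of $\Lambda_H$ has nilpotent image, and $\m(M')$ acts nilpotently on every $\hH^n(D,M')$. Let $M_1$ be the sum of the summands $M'$ with $\m(M')=\m_g^H$. Then Assertion~1 holds.

Now let $M'$ be any of the indecomposable summands, and suppose that $\chi_{M'}(c,h)\neq0$. The $p$-part of $(c,h)$ is $t=(c,h_p)$. Characters of projective lattices vanish on $p$-singular elements, so $M'$ is not projective over $\langle t\rangle$. Hence it is not projective over the subgroup of order $p$ of $\langle t\rangle$. This subgroup is therefore not contained in $H$, which means that $h_p^p=1$.

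An element $f\in\Lambda_H$ acts on the non-zero group $\hH^0(\langle t\rangle,\End_{\Z_p}M')$ as the scalar $f(h_p)$. Thus $\m(M')=\m_{h_p}^H$. By (Q1), and since $g$ is central, $M'$ is one of the summands of $M_1$ if and only if $h_p=g$. Assertion~2 follows.
\end{proof}

\begin{lemma}\label{transfer}
Let $M$ be a $C\times H$-lattice, projective over $H$. Let $g\in H$ have order $p$, and set $\Gamma=C_H(g)$. Then the transfer map
$$\hH^n(C\times\Gamma,M)_g\longrightarrow\hH^n(C\times H,M)$$
is injective, the component on the left being taken at $\m_g^\Gamma$.
\end{lemma}
\begin{proof}
Let $a\in\hH^n(C\times\Gamma,M)_g$. Transfer $a$ to $C\times H$ and restrict back to $C\times\Gamma$. By the Mackey formula, the result is the sum of $a$ and of one term $a_x$ for each double coset $\Gamma x\Gamma\neq\Gamma$. Here $a_x$ is obtained by restricting $a$ to $C\times(\Gamma^x\cap\Gamma)$, conjugating by $x$, and transferring from $C\times(\Gamma\cap{}^x\Gamma)$ to $C\times\Gamma$.

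Since $g$ is central in $\Gamma$, (Q2) shows that the restriction of $a$ is zero if $g\notin\Gamma^x\cap\Gamma$, and that it lies in the component at $\m_g^{\Gamma^x\cap\Gamma}$ otherwise. So $a_x$ is zero, or it lies in the component at $\m_{xgx^{-1}}^\Gamma$. As $xgx^{-1}\neq g$, this ideal differs from $\m_g^\Gamma$, by (Q1). Projecting to the component at $\m_g^\Gamma$ thus recovers $a$.
\end{proof}

\section{Embedding extraspecial groups}\label{embedding}
In this section $U$ is an arbitrary extraspecial $p$-group, and $C=\langle c\rangle$ is its centre. In the first two lemmas, $P$ is a $p$-group, $z$ is a central element of order $p$ of $P$, and $\Delta=\langle(c,z)\rangle$. Note that $\Delta$ is central in $U\times P$, and that $C\times P=\Delta\times P$.

The first lemma is a standard computation of a Brauer quotient.
\begin{lemma}\label{brauer}
Let $Y$ be a permutation lattice for $C\times P$ which is free over $P$. Then $\hH^0(\Delta,Y)$ is a free $kP$-module, of dimension $\chi_Y(c,z)$ over $k$, and the transfer induces an injective map $\hH^0(\Delta,Y)_P\to\hH^0(C\times P,Y)$.
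\end{lemma}
\begin{proof}
We may assume that $C\times P$ is transitive on a permutation basis of $Y$. The group $P$ acts freely on this basis. The fixed points of $\Delta$ form a basis of $\hH^0(\Delta,Y)$, and there are $\chi_Y(c,z)$ of them. If there are none, there is nothing to prove. Otherwise $Y=\Z_p[(C\times P)/\Delta]$. Then $\hH^0(\Delta,Y)=kP$ and $\hH^0(C\times P,Y)=k$, and the transfer is the augmentation map.
\end{proof}

\begin{lemma}\label{criterion}
Let $B$ be a non-zero finite $k[U\times P]$-module which is free over $P$, and on which $\Delta$ acts trivially. Suppose that $U$ acts trivially on $B_P$, or that $\dim B_P$ is prime to $p$. Then $U$ embeds in $P$.
\end{lemma}
\begin{proof}
Set $D=(U\times P)/\Delta$. Then $B$ is a $kD$-module, $P$ is a normal subgroup of $D$, and $D/P$ is the elementary abelian group $\bar U=U/C$. The norm map gives an isomorphism $B_P\cong B^P$ of $k\bar U$-modules.

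We may assume that the trivial module is a direct summand of $B^P$. This is clear under the first hypothesis. Under the second, replace $B$ by its tensor product with the inflation of the dual of $B^P$.

Since $B$ is free over $P$, there is an isomorphism $H^*(\bar U,B^P)\cong H^*(D,B)$ of $H^*(\bar U,k)$-modules. The action on the left is faithful, and the action on the right factors through $H^*(D,k)$. So the inflation map $H^*(\bar U,k)\to H^*(D,k)$ is injective.

Let $\eta$ be the product of the Bocksteins of all the non-zero elements of $H^1(\bar U,k)$. This class is not nilpotent, and it restricts to zero on every proper subgroup of $\bar U$. Its inflation to $D$ is not nilpotent either. By Quillen's theorem \cite{Qu}, that inflation has non-zero restriction to some elementary abelian subgroup $E$ of $D$. Hence $E$ maps onto $\bar U$. Choose $E_0\leq E$ mapping isomorphically onto $\bar U$.

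The preimage of $E_0$ in $U\times P$ has order $|U|$, and its projection to $U$ is surjective. So it is the graph of a homomorphism $\varphi:U\to P$. It contains $\Delta$, so $\varphi(c)=z\neq1$. Every non-trivial normal subgroup of $U$ contains $c$, so $\varphi$ is injective.
\end{proof}

\begin{theorem}\label{local}
Suppose that $U\leq V(\Z G)$, and let $N$ be a normal subgroup of $G$ such that $U$ has trivial image in $V(\Z[G/N])$. Let $g\in N$ with $\varepsilon_g(c)\neq0$. If $\pi$ is a homomorphism from $C_N(g)$ to a $p$-group $P$, and $\pi(g)\neq1$, then $U$ embeds in $P$.
\end{theorem}
\begin{proof}
We may assume that $\pi$ is surjective. By (\ref{orderp}), the element $g$ has order $p$. Set
$$\Gamma=C_N(g),\qquad K=\ker\pi,\qquad z=\pi(g),\qquad\Delta=\langle(c,z)\rangle\;.$$
Let $M=\Z_pG$ be the double action module. Since $M^N\cong\Z_p[G/N]$, the group $U$ acts trivially on $M^N$. Let $M_1$ be the summand of the $C\times\Gamma$-lattice $M$ given by Lemma~\ref{summand}, and put $Y=M_1^K$. This is a $C\times P$-lattice which is free over $P$. Primary components below are taken with respect to $\Lambda_\Gamma$.

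\medskip\noindent\emph{Step 1: $Y$ is a permutation lattice.}
By (\ref{inflation}) and Lemmas~\ref{summand} and~\ref{transfer},
$$\hH^1(C,Y^P)\cong\hH^1(C\times\Gamma,M)_g\hookrightarrow\hH^1(C\times N,M)\cong\hH^1(C,M^N)=0\;.$$
The last group vanishes because $M^N$ is a lattice with trivial action. The indecomposable $C$-lattices are $\Z_p$, $\Z_pC$ and the augmentation ideal of $\Z_pC$, and the last one has non-zero $\hH^1$. So $Y^P$ is a permutation lattice for $C$. By Theorem~\ref{weiss}, $Y$ is a permutation lattice for $C\times P$.

\medskip\noindent\emph{Step 2: $B=\hH^0(\Delta,Y)$ is a non-zero free $kP$-module.}
By Lemma~\ref{brauer}, it is free, and
$$\dim B=\chi_Y(c,z)=\frac1{|K|}\sum_{h\in gK}\chi_{M_1}(c,h)\;.$$
By Lemma~\ref{summand}, only the elements $h$ with $h_p=g$ contribute, and for them $\chi_{M_1}(c,h)=\chi_M(c,h)$. By (\ref{orderp}) and (\ref{character}), this value is zero unless $h$ has order $p$, that is, unless $h=g$. Hence $\dim B=|C_G(g)|\,\varepsilon_g(c)/|K|\neq0$.

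\medskip\noindent\emph{Step 3: $B$ is a $k[U\times P]$-module.}
The summand $M_1$ need not be stable under $U$, so we describe $B$ without it. Let $\widetilde\Delta$ be the preimage of $\Delta$ in $C\times\Gamma$. It is a normal subgroup of $U\times\Gamma$. By (\ref{inflation}) and Lemma~\ref{summand},
$$B=\hH^0(\widetilde\Delta,M_1)=\hH^0(\widetilde\Delta,M)_g\;.$$
The group $U\times\Gamma$ acts on $\hH^0(\widetilde\Delta,M)$, with $\widetilde\Delta$ acting trivially. This action is $\Lambda_\Gamma$-linear, because the restrictions to $\widetilde\Delta$ of $y$ and of the classes in $\Lambda_\Gamma$ are invariant under $U\times\Gamma$. So it preserves $B$. Thus $U\times P$ acts on $B$, and $\Delta$ acts trivially.

\medskip\noindent\emph{Step 4: $U$ acts trivially on $B_P$.}
By Lemmas~\ref{brauer} and~\ref{transfer}, the transfers give injective maps
$$B_P\hookrightarrow\hH^0(C\times P,Y)=\hH^0(C\times\Gamma,M)_g\hookrightarrow\hH^0(C\times N,M)\;.$$
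Their composition is induced by the transfer from $\widetilde\Delta$ to $C\times N$ with coefficients in $M$. It is $U$-equivariant, since $U$ commutes with $C\times N$. The last group is a subquotient of $M^N$, so $U$ acts trivially on it.

\medskip
Lemma~\ref{criterion} now shows that $U$ embeds in $P$.
\end{proof}

Taking $N=G$ gives the following.
\begin{corollary}
If the centralizers of the elements of order $p$ of $G$ are $p$-nilpotent, then every extraspecial $p$-subgroup of $V(\Z G)$ embeds in $G$.
\end{corollary}

The first half of the next proof is the usual way of applying Weiss's theorem to units which are trivial modulo a normal $p$-subgroup (compare Hertweck \cite{H4}).
\begin{proposition}\label{normal}
Suppose that $U\leq V(\Z G)$, and that $c$ has trivial image in $V(\Z[G/Z])$ for some normal $p$-subgroup $Z$ of $G$. Then $U$ embeds in $G$.
\end{proposition}
\begin{proof}
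The partial augmentations of $c$ add up to $1$, so there is $z\in G$ with $\varepsilon_z(c)$ prime to $p$. It has order $p$, by (\ref{orderp}). Let $P$ be a Sylow $p$-subgroup of $C_G(z)$, and let $S\geq P$ be a Sylow $p$-subgroup of $G$.

The double action module $M$ is free over $Z$. On $M^Z\cong\Z_p[G/Z]$, the element $c$ acts trivially and $S$ permutes the basis. By Theorem~\ref{weiss}, $M$ is a permutation lattice for $C\times S$, hence for $C\times P$.

Set $\Delta=\langle(c,z)\rangle$. Then $B=\hH^0(\Delta,M)$ is a $k[U\times P]$-module on which $\Delta$ acts trivially. By Lemma~\ref{brauer} and (\ref{character}), it is free over $P$ of rank $|C_G(z):P|\,\varepsilon_z(c)$, which is prime to $p$. By Lemma~\ref{criterion}, $U$ embeds in $P$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
Say that an element $g$ of order $p$ of a group $N$ is \emph{detected} in $N$ if there is a homomorphism $\pi$ from $C_N(g)$ to a $p$-group $P$ such that $\pi(g)\neq1$ and $\Omega_1(P)$ is abelian. If the image of $g$ in a quotient of $N$ is non-trivial and detected there, then $g$ is detected in $N$.

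\begin{lemma}\label{focal}
Let $g\in N$ have order $p$. Suppose that $C_N(g)=\Gamma A$, where
\begin{itemize}
\item $\Gamma\trianglelefteq C_N(g)$ has an abelian Sylow $p$-subgroup $Q$ containing $g$;
\item $A$ is an elementary abelian $p$-group normalizing $Q$ and centralizing $\Omega_1(Q)$;
\item $p$ is odd, or $A=1$.
\end{itemize}
Then $g$ is detected in $N$. In particular, this holds if $C_N(g)$ has abelian Sylow $p$-subgroups.
\end{lemma}
\begin{proof}
Let $W=N_\Gamma(Q)$, which acts on $Q$ through a $p'$-group. Then $Q=C_Q(W)\times[Q,W]$, and $Q\cap O^p(\Gamma)=[Q,W]$ by the focal subgroup theorem. As $g\in C_Q(W)$, it has non-trivial image in the $p$-group $P=C_N(g)/O^p(\Gamma)$.

Write $P=Q_1A_1$, where $Q_1\trianglelefteq P$ and $A_1$ are the images of $Q$ and $A$. Since $\Omega_1(Q)$ maps onto $\Omega_1(Q_1)$, the group $\Omega_1(Q_1)A_1$ is abelian. It remains to see that it contains every element of order $p$ of $P$. This is clear if $A=1$, so let $p$ be odd.

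Write $Q_1$ additively. Let $a\in A_1$, and let $\psi=a-1\in\End Q_1$. As $\psi$ kills $\Omega_1(Q_1)$, it maps $\Omega_i(Q_1)$ into $\Omega_{i-1}(Q_1)$ for all $i\geq1$. For $x\in Q_1$, the $p$-th power of the product $xa$ is
$$(1+a+\cdots+a^{p-1})x=px+\sum_{j=2}^p\binom pj\psi^{j-1}x\;.$$
If $x$ has order $p^i$ with $i\geq2$, every term of the last sum lies in $\Omega_{i-2}(Q_1)$, because $p\geq3$, whereas $px$ does not. So $(xa)^p=1$ forces $x\in\Omega_1(Q_1)$.
\end{proof}

We need the following two classification theorems. The second is the case of simple groups in the main theorem of \cite{FF} for odd primes.
\begin{theorem}[Goldschmidt \cite{Go}]\label{goldschmidt}
Suppose that $O_{2'}(N)=1$, and that $N$ is generated by the conjugates of a strongly closed abelian $2$-subgroup. Then $N/O_2(N)$ is a direct product of simple groups, each of which has abelian Sylow $2$-subgroups, or is a Suzuki group, or is $\PSU_3(2^n)$ with $n\geq2$.
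\end{theorem}

\begin{theorem}[Flores--Foote \cite{FF}]\label{flores}
Let $p$ be odd, let $L$ be a non-abelian simple group with Sylow $p$-subgroup $Q$, and let $1<A_0<Q$ be strongly closed. Then one of the following holds.
\begin{itemize}
\item[(a)] $L$ is of Lie type in characteristic different from $p$, and $Q$ is abelian, not elementary abelian, and of the same rank as $A_0$.
\item[(b)] $L\cong\PSU_3(p^n)$.
\item[(c)] $|A_0|=p$, and $L$ is $G_2(q)$ with $3\nmid q$ or $J_2$ for $p=3$, one of $Co_2$, $Co_3$, $HS$, $McL$ for $p=5$, or $J_4$ for $p=11$.
\item[(d)] $p=3$, the group $L$ is $J_3$ or ${}^2G_2(q)$ with $q>3$, and $A_0$ is $Z(Q)$ or $[Q,Q]$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{structure}
Let $N$ be generated by its elements of order $p$. Suppose that $O_{p'}(N)=1$, and that $N$ has no subgroup isomorphic to $X_p$. If $p=2$, suppose also that $N$ has no composition factor $\PSU_3(2^n)$ with $n\geq2$. Then every element $g\in N\setminus O_p(N)$ of order $p$ is detected in $N$.
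\end{proposition}
\begin{proof}
Let $T$ be a Sylow $p$-subgroup containing $g$, and let $A=\Omega_1(T)$. By Lemma~\ref{omega}, $A$ is elementary abelian. It contains every element of order $p$ of $T$. So it is strongly closed, and its conjugates generate $N$.

If $p=2$, then $g$ has non-trivial image in one of the simple factors given by Theorem~\ref{goldschmidt}. If this factor has abelian Sylow $2$-subgroups, apply Lemma~\ref{focal}. In a Suzuki group, the centralizer of an involution is a Sylow $2$-subgroup, all of whose involutions are central. So $g$ is detected in both cases. From now on $p$ is odd.

\medskip\noindent\emph{Reduction to an almost simple group.}
Let $H=O^p(N)$. The group $T$ maps onto $N/H$, so the image of $A$ is normal in $N/H$. Hence $N=HA$, and $N/H$ is abelian. We may thus assume that $g\in H$.

The normal subgroup $\Omega_1(O_p(N))$ lies in $A$. It is centralized by $A$, hence by $N$. As $p$ is odd, every $p'$-element of $N$ therefore centralizes $O_p(N)$ \cite[Theorem~5.3.10]{Gor}. So $H$ centralizes $O_p(N)$. The generalized Fitting subgroup of $N$ is the product of $O_p(N)$ and the components of $N$, and its centralizer lies in $O_p(N)$. It follows that $g$ fails to centralize some component $L$ of $N$.

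The centre of $L$ is a $p$-group, and $L$ is not $p$-nilpotent. By It\^o's theorem \cite[IV.5.5]{Hu}, some element of order $p$ of $L$ is not central. So $A\cap L\not\leq Z(L)$. Since $A$ centralizes $A\cap L$, and distinct components meet only in their centres, $A$ normalizes $L$. The same applies to every component, so every conjugate of $A$ normalizes $L$. Thus $L\trianglelefteq N$.

Let bars denote images in $\bar N=N/C_N(L)$. This group is almost simple with socle $\bar L\cong L/Z(L)$. It is generated by the conjugates of $\bar A$, and $\bar g\neq1$. It suffices to show that $\bar g$ is detected in $\bar N$.

Let $Q=\overline{T\cap L}$ and $A_0=\overline{A\cap L}$. Then $Q$ is a Sylow $p$-subgroup of $\bar L$, normalized by $\bar A$. The subgroup $A_0$ is non-trivial, elementary abelian, and centralized by $\bar A$. It is strongly closed in $\bar L$, because $Z(L)\leq T\cap L$. So either $A_0=Q$, or one of the cases of Theorem~\ref{flores} holds for $\bar L$.

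\medskip\noindent\emph{The case $A_0=Q$.}
For $p$ odd, an automorphism of $p$-power order of a simple group of order divisible by $p$ is inner if it centralizes a Sylow $p$-subgroup (\cite{Gr}, \cite{GGLN}). Hence $\bar A\leq\bar L$, and $\bar N=\bar L$ has abelian Sylow $p$-subgroups. Apply Lemma~\ref{focal}.

\medskip\noindent\emph{Case} (a).
Here $A_0=\Omega_1(Q)$. We claim that $\Out(\bar L)$ is $p$-nilpotent. By the description of diagonal, field and graph automorphisms \cite[Theorem~2.5.12]{GLS}, this can fail only in two situations:
\begin{itemize}
\item $\bar L=\PSL_n^\epsilon(q)$, with $p$ dividing $n$ and $q-\epsilon$, where $\epsilon=\pm1$ distinguishes linear and unitary groups;
\item $p=3$, and $\bar L$ is $D_4(q)$, $E_6(q)$ or ${}^2E_6(q)$.
\end{itemize}
In the first, let $\omega$ be a root of unity whose order is the $p$-part of $q-\epsilon$. The matrix $\mathrm{diag}(\omega,\omega^{-1},1,\ldots,1)$ and the permutation matrix of the cycle $(1,\ldots,p)$ generate a $p$-group. Their commutator is not scalar unless $n=p=3$ and $\omega^3=1$, in which case $Q\cong C_3\times C_3$. In the second, $\bar L$ contains $G_2(q)$, whose Sylow $3$-subgroups are non-abelian. Neither situation is compatible with (a), which proves the claim.

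It follows that $\bar H/\bar L=O^p(\bar N/\bar L)$ is a $p'$-group. So $Q=\bar T\cap\bar H$ is a Sylow $p$-subgroup of $\bar H$, and $\bar g\in Q$. Since $\bar N=\bar H\bar A$ and $\bar g\in\bar A$, we have $C_{\bar N}(\bar g)=C_{\bar H}(\bar g)\bar A$. Now Lemma~\ref{focal} applies with $\Gamma=C_{\bar H}(\bar g)$.

\medskip\noindent\emph{Cases} (b) \emph{and} (c).
These do not occur. Indeed, the Schur multiplier of $\bar L$ has order prime to $p$ \cite[Section~6.1]{GLS}, so $Z(L)=1$ and $A_0=\Omega_1(Q)$. In (b), the group $Q$ is non-abelian of exponent $p$, so $\Omega_1(Q)$ is not abelian. In (c), the group $Q$ is not cyclic, so $|\Omega_1(Q)|>p$.

\medskip\noindent\emph{Case} (d).
First, $\bar A\leq\bar L$, so that $\bar N=\bar L$. For $J_3$ this holds because $|\Out(J_3)|=2$. For ${}^2G_2(q)$, the outer automorphisms are represented by field automorphisms. An automorphism normalizing $Q$ acts semilinearly on $Z(Q)\cong\F_q$, and acts linearly only if it is inner. As $\bar A$ centralizes $A_0\geq Z(Q)$, it consists of inner automorphisms.

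In both groups $\Omega_1(Q)=[Q,Q]$ is elementary abelian. In $J_3$, the centralizer of an element of order $3$ is a Sylow $3$-subgroup or is isomorphic to $C_3\times A_6$ (\cite{At}, \cite{FF}). In ${}^2G_2(q)$, it is a Sylow $3$-subgroup or contains a conjugate of $[Q,Q]$ with index $2$ \cite{Wa}. So $C_{\bar N}(\bar g)$ is either a $3$-group whose subgroup $\Omega_1$ is abelian, or a group with abelian Sylow $3$-subgroups. In both cases $\bar g$ is detected.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $U\leq V(\Z G)$ be isomorphic to $X_p$, with centre $\langle c\rangle$, and suppose that $G$ has no subgroup isomorphic to $X_p$.

By (\ref{orderp}) and Lemma~\ref{quotient}, the image of $c$ in $V(\Z[G/O_{p'}(G)])$ is non-trivial, so $U$ embeds in this unit group. The Sylow $p$-subgroups of $G/O_{p'}(G)$ are isomorphic to those of $G$, and its composition factors are among those of $G$. We may therefore assume that $O_{p'}(G)=1$.

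Let $N$ be the normal subgroup generated by the elements of order $p$ of $G$. It satisfies the hypotheses of Proposition~\ref{structure}. Since $U$ is generated by units of order $p$, its image in $V(\Z[G/N])$ is trivial, again by (\ref{orderp}) and Lemma~\ref{quotient}.

Let $g\in G$ with $\varepsilon_g(c)\neq0$. Then $g$ has order $p$, so $g\in N$. If $g\notin O_p(N)$, then $g$ is detected in $N$, by Proposition~\ref{structure}. Theorem~\ref{local} then embeds $U$ in a $p$-group $P$ with $\Omega_1(P)$ abelian, which contradicts Lemma~\ref{omega}.

So every such $g$ lies in $O_p(N)$, which is a normal $p$-subgroup of $G$. By Lemma~\ref{quotient}, $c$ is trivial modulo $O_p(N)$. By Proposition~\ref{normal}, $U$ embeds in $G$. This contradiction proves the theorem.
\end{proof}

\section{Example: the group $\PSU_3(2^n)$}\label{example}
Let $q=2^n\geq4$ and $N=\PSU_3(q)$. A Sylow $2$-subgroup $Q$ of $N$ has order $q^3$, and its involutions all lie in $Z(Q)=\Phi(Q)$. So $N$ contains no $D_8$.

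The centralizer of an involution $g\in Q$ is $Q\rtimes T_0$, where $T_0$ is cyclic of order $(q+1)/\gcd(3,q+1)>1$. The group $T_0$ acts on $Q/\Phi(Q)\cong\F_{q^2}$ by a non-trivial group of scalars. Hence $[Q,T_0]=Q$, and $C_N(g)$ has no non-trivial quotient which is a $2$-group.

Thus $g$ is not detected, and Proposition~\ref{structure} is false without its hypothesis on composition factors. Theorem~\ref{local} gives no information for this group.

\begin{remark}
By Theorem~\ref{main}, a negative answer to the Subgroup Isomorphism Problem for $D_8$ could only come from a group $G$ having one of these unitary groups as a composition factor.
\end{remark}

\end{document}
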